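# 1.5-way quantum finite automata do not recognize all regular languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no 1.5-way quantum finite automaton recognizes $\{a,b\}^*a$ with bounded error, even on a circular tape and with no time bound. For machines that make one pass, we determine exactly which regular languages are recognized: they are the linear thresholds of additive functions on finite block groups. The same condition characterizes the languages of one-way Kondacs–Watrous automata.

## 1. Introduction

A *1.5-way quantum finite automaton* (1.5QFA) is a two-way Kondacs–Watrous automaton [KW] whose head may stay or move right, but never left. Amano and Iwama introduced the model in 1999 [AI]. Branches travelling at different speeds can interfere, so it recognizes nonregular languages such as $\{w:|w|_a=|w|_b\}$ with bounded error.

Whether it recognizes every *regular* language is listed as open by Ambainis and Yakaryılmaz [AY, §5.2]. Bhatia and Kumar [BK, §VI] list the same problem and also ask for the model's closure properties.

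**Previous results.** I know of no regular language previously proved to be beyond 1.5QFAs. The known limitations concern *one-way* machines, whose head moves at every step.

- They cannot recognize $\{a,b\}^*a$ [KW], even with intermediate measurements [N].
- Further necessary conditions appear in [BP, AKV]. The latter paper proves non-closure under union and characterizes a subclass.
- All block-group languages are recognized [A+].
- Golovkins, Kravtsev and Kravcevs [GKK] characterized the recognizable $\mathcal R$-trivial idempotent languages by linear inequalities. They left the general characterization open.

**New results.**

**Theorem 1.** *No 1.5QFA recognizes $\{a,b\}^*a$ with bounded error. This holds for arbitrary complex amplitudes and running time, both for a single pass and for a circular tape with unboundedly many passes.*

A *block group* is a finite monoid satisfying $(x^\omega y^\omega)^\omega=(y^\omega x^\omega)^\omega$, where $x^\omega$ is the idempotent power of $x$. A *block-group sum* is a real function
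$$F(a_1\cdots a_n)=\sum_{i=1}^n c\big(\varphi(a_1\cdots a_{i-1}),a_i\big)+d\big(\varphi(a_1\cdots a_n)\big),$$
where $\varphi:\Sigma^*\to M$ is a morphism onto a block group, and $c(\mu,a)=0$ whenever $\mu\in \mu\varphi(a)M$. Transitions on cycles thus have weight zero, so $F$ has finite range.

**Theorem 2.** *For $L\subseteq\Sigma^*$ and bounded-error recognition, the following are equivalent.*

1. *$L$ is regular and is recognized by a single-pass 1.5QFA.*
2. *$L=\{w:F(w)>0\}$ for a block-group sum $F$.*
3. *$L$ is recognized by a one-way Kondacs–Watrous automaton.*

*In (3) one may equally use Nayak's automata, decide-and-halt probabilistic reversible automata, or measure-many bistochastic automata (see [GKK] for these models).*

**Corollary 3.** *Under either tape convention, the 1.5QFA languages are not closed under concatenation, star, reversal or morphic images. The single-pass class is not closed under union or intersection, and its error cannot always be reduced below $1/3$.*

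I do not claim that condition (2) is decidable, or that it describes the circular-tape class.

**Method.** The key idea comes from [GKK]. Transitions are Hilbert–Schmidt contractions, so their limiting idempotents are orthogonal projections. These forget the order of letters. What remains is an additive record of halting probabilities, governed by linear inequalities.

We apply this idea after a Fourier transform in time. The resulting space is infinite-dimensional, so we replace limits of powers by averages. The circular tape needs an additional estimate on resonances.

## 2. The model and its transfer functions

A 1.5QFA has a finite state set $Q$, divided into non-halting, accepting and rejecting states. Its initial state $q_0$ is non-halting. Let $P$ and $P_{\rm acc}$ project onto the non-halting and accepting states.

Each symbol $\sigma\in\Sigma\cup\{\vdash,\dashv\}$ has matrices $S_\sigma$ (stay) and $R_\sigma$ (move right). They satisfy the well-formedness conditions of [KW]:
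$$S_\sigma^*S_\sigma+R_\sigma^*R_\sigma=I,\qquad S_\tau^*R_\sigma=0. \tag{1}$$
We need the second only when $\tau$ can follow $\sigma$ on the tape.

The tape holds $\sigma_0\cdots\sigma_{n+1}={\vdash}w{\dashv}$. Let $y_i(t)\in\mathbb C^Q$ be the amplitude at cell $i$ after $t$ steps, before measurement. Initially $y_0(0)=q_0$ and all other amplitudes vanish. The evolution and acceptance probability are
$$y_i(t+1)=S_{\sigma_i}Py_i(t)+R_{\sigma_{i-1}}Py_{i-1}(t),\qquad f(w)=\sum_{i,t}|P_{\rm acc}y_i(t)|^2 .$$

On a *circular tape*, indices are taken modulo $n+2$. In a *single pass*, amplitude moving right from $\dashv$ is measured once more and then discarded. Both conventions include machines that never move right from $\dashv$. One-way automata are the single-pass case $S_\sigma=0$.

A function $f$ *separates* $L$ if, for some $\lambda$ and $\delta>0$, we have $f\ge\lambda+\delta$ on $L$ and $f\le\lambda-\delta$ off $L$. Bounded-error recognition is the case $\lambda=1/2$. Our lower bounds hold for every $\lambda$.

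Let $\Pi_\sigma$ project onto $\ker S_\sigma^*$, and put $G_\sigma(z)=(I-zS_\sigma P)^{-1}$. Define the rational functions
$$T_\sigma=zR_\sigma PG_\sigma\Pi_\sigma,\quad A_\sigma=P_{\rm acc}G_\sigma\Pi_\sigma,\quad s=zR_\vdash PG_\vdash q_0,\quad a_0=P_{\rm acc}G_\vdash q_0 .$$
Write $T_w=T_{w_n}\cdots T_{w_1}$. Integrals use normalized measure on the unit circle.

**Lemma 4.** *These functions have no poles in the closed unit disc, where $\|T_\sigma(z)\|\le|z|$. Moreover,*
$$T_\sigma^*T_\sigma+A_\sigma^*A_\sigma\le I\ \text{ on the circle},\qquad \int(|s|^2+|a_0|^2)\le1. \tag{2}$$

*Proof.* There are no poles inside the disc, since $\|S_\sigma P\|\le1$. Drop the subscript. Let $|z|=1$ with $G(z)$ defined, and put $y=G\Pi x$. The sum $y=zSPy+\Pi x$ is orthogonal. By (1),
$$|\Pi x|^2=|y|^2-|Py|^2+|RPy|^2\ge|Ax|^2+|Tx|^2.$$
This proves the first inequality and excludes poles of $T$ and $A$. The Schwarz lemma gives $\|T(z)\|\le |z|$.

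For $y(t)=(S_\vdash P)^tq_0$ we have
$$|y(t)|^2-|y(t+1)|^2\ge|P_{\rm acc}y(t)|^2+|R_\vdash Py(t)|^2.$$
Summing over $t$ gives the second inequality by Parseval's identity. It also excludes poles of $s$ and $a_0$. ∎

Put $Y_i=\sum_ty_i(t)z^t$, and let $X_i=zR_{\sigma_i}PY_i$ be the amplitude leaving cell $i$. For $1\le i\le n+1$, we have $Y_i=G_{\sigma_i}X_{i-1}$. Also $\Pi_{\sigma_i}X_{i-1}=X_{i-1}$ by (1). Hence
$$X_i=T_{\sigma_i}X_{i-1},\qquad P_{\rm acc}Y_i=A_{\sigma_i}X_{i-1}. \tag{3}$$
In a single pass, $X_0=s$ and $P_{\rm acc}Y_0=a_0$. On a circular tape,
$$X_0=s+T_\vdash X_{n+1},\qquad P_{\rm acc}Y_0=a_0+A_\vdash X_{n+1}. \tag{4}$$

## 3. Contractive systems

A *contractive system* consists of a real Hilbert space, linear contractions $\Psi_a$, bounded linear functionals $m,r_a,r_\dashv$, and an initial configuration $(h_0,x_0)$. We require $h_0\ge0$ and $h_0+m(x_0)\le1$. Letters act on configurations by
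$$(h,x)\cdot a=(h+r_a(x),\Psi_ax).$$
Every reachable $x$ must satisfy
$$0\le r_a(x)\le m(x)-m(\Psi_ax),\qquad 0\le r_\dashv(x)\le m(x). \tag{5}$$
The *value* of $(h,x)$ is $h+r_\dashv(x)$. The system computes the value of $(h_0,x_0)\cdot w$.

**Lemma 5.** *The acceptance probability of a single-pass 1.5QFA, or of a measure-many bistochastic automaton, is computed by a contractive system.*

*Proof.* For a 1.5QFA, use the square-integrable Hermitian-matrix-valued functions on the circle, with the Hilbert–Schmidt norm. Set
$$x_0=ss^*,\quad h_0=\int|a_0|^2,\quad \Psi_ax=T_axT_a^*,\quad m(x)=\int\operatorname{tr}x,$$
$$r_a(x)=\int\operatorname{tr}(A_axA_a^*),\qquad r_\dashv(x)=\int\operatorname{tr}(A_\dashv xA_\dashv^*+P_{\rm acc}T_\dashv xT_\dashv^*).$$
Now apply (2), (3) and Parseval's identity.

For bistochastic channels $\Phi_a$, use $\Psi_ax=P\Phi_a(x)P$, $m=\operatorname{tr}$ and $r_a(x)=\operatorname{tr}(P_{\rm acc}\Phi_a(x))$, and likewise $r_\dashv$. These maps are Hilbert–Schmidt contractions [P+, GKK]. ∎

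We will use an elementary fact about a contraction $T$:
$$Ty=x\ \text{ and }\ \|y\|\le\|x\|\quad\Longrightarrow\quad y=T^*x. \tag{6}$$
Indeed, $\|T^*x-y\|^2=\|T^*x\|^2-2\|x\|^2+\|y\|^2\le0$.

Fix a contractive system that separates a regular language $L$, with parameters $\lambda,\delta$. Let $\mathcal D$ be the minimal deterministic automaton of $L$, with initial state $\iota$.

Let $Z_q$ be the closed convex hull of the configurations reached by words leading to $q$. Then $Z_q\cdot a\subseteq Z_{qa}$, and (5) holds on $Z_q$. Values on $Z_q$ lie in $[0,1]$. They are at least $\lambda+\delta$ if $q$ is final, and at most $\lambda-\delta$ otherwise. By minimality, the sets $Z_q$ are pairwise disjoint.

**Lemma 6 (averaging).** *Let $\mathcal S\subseteq\Sigma^*$ be a submonoid. Let $P_{\mathcal S}$ be the orthogonal projection onto the common fixed space of the $\Psi_v$, $v\in\mathcal S$. For $(h,x)\in Z_q$, the closed convex hull of $(h,x)\cdot\mathcal S$ contains a point $(h+\Delta,P_{\mathcal S}x)$, where $\Delta\ge0$ depends only on $x$ and $\mathcal S$.*

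*Proof.* We use the Alaoglu–Birkhoff argument. The unique point of least norm in the closed convex hull of $\{\Psi_vx:v\in\mathcal S\}$ is fixed by $\mathcal S$. By (6), a contraction and its adjoint have the same fixed vectors. So $P_{\mathcal S}$ is constant on this hull, and the point of least norm is $P_{\mathcal S}x$.

Approach it by convex combinations. The corresponding increments of $h$ lie in $[0,1]$ and do not depend on $h$. Take a convergent subsequence. ∎

**Lemma 7.** *If $p$, $q$ and $pa=qa$ lie in one strongly connected component of $\mathcal D$, then $p=q$.*

*Proof.* There are words $\alpha,\beta$ with $p\alpha=q\alpha=p$ and $p\beta=q\beta=q$. Average a configuration of $Z_p$ over $\{\alpha,\beta\}^*$ to obtain $c$. Then $c\cdot\alpha\in Z_p$ and $c\cdot\beta\in Z_q$.

Both words fix the vector of $c$, so by (5) they add nothing to $h$. Thus $c\in Z_p\cap Z_q$, and $p=q$. ∎

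The minimal automaton of $\{a,b\}^*a$ violates Lemma 7. **This proves Theorem 1 for a single pass.**

## 4. From contractive systems to block groups

**Proposition 8.** *A regular language separated by a contractive system is separated by a block-group sum.*

We insert averaged loops into the input where they cannot change membership. This leaves only finitely many reachable vectors. We then show that, for randomly chosen insertion thresholds, a block group can usually track these vectors.

### 4.1 Loops

For a word $v$, let $\operatorname{alph}(v)$ be its set of letters. Call $v$ *$j$-rich over $B\ne\emptyset$* if it is a product of $j$ factors, each with alphabet exactly $B$.

By Lemma 7, each letter acts as a partial injection on each component of $\mathcal D$. Extend these injections to permutations of the components. This defines a morphism $\gamma:\Sigma^*\to G$ onto a finite permutation group.

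The Cayley graph of $G$ has edge set $E=G\times\Sigma$, where $(g,a)$ leads from $g$ to $g\gamma(a)$. **We identify each input word with its path from $1$, regarded as a word over $E$.** Alphabets and subwords refer to edges. Paths act on configurations through their labels.

**Lemma 9.** *If $u$ ends in a $|\mathcal D|$-rich factor over $B$, then every loop in $B$ at $\gamma(u)$ fixes the state $\iota u$.*

*Proof.* The normalized state $(\iota v)\gamma(v)^{-1}$ is constant while the run stays in one component. Whether a step leaves the component depends only on this normalized state and the edge.

The run changes component fewer than $|\mathcal D|$ times. So one of the factors with alphabet $B$ causes no change. From then on, no path in $B$ changes the normalized state. A loop also preserves $\gamma$. ∎

The alphabet of a 2-rich path is a strongly connected subgraph. For a strongly connected $B\subseteq E$ and a vertex $g$ of $B$, let $H_{B,g}$ be the common fixed space of the loops in $B$ at $g$. Let $P_{B,g}$ be its orthogonal projection.

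**Lemma 10.** *For a path $v$ in $B$ from $g$ to $g'$, we have*
$$P_{B,g'}\Psi_v=\Psi_vP_{B,g}=:J_B^{g,g'},$$
*and this operator does not depend on $v$. The left side is unchanged if projections $P_{C,g''}$ with $C\subseteq B$ are inserted at vertices $g''$ along $v$.*

*Proof.* Fix a return path $v'$ in $B$. For $x\in H_{B,g}$ and any loop $\ell$ in $B$ at $g'$, we have $\Psi_{v'}\Psi_\ell\Psi_vx=x$. By (6),
$$\Psi_\ell\Psi_vx=\Psi_{v'}^*x.$$
Hence $\Psi_vx=\Psi_{v'}^*x$ lies in $H_{B,g'}$ and is independent of $v$.

Symmetrically, $\Psi_v^*$ maps $H_{B,g'}$ into $H_{B,g}$. So $\Psi_v$ also respects the orthogonal complements, which proves the identity. For the last statement, move $P_B$ backwards along the path and use $P_{B,g''}P_{C,g''}=P_{B,g''}$. ∎

### 4.2 The insertion rule

Fix thresholds $k=(k_1,\dots,k_{|E|})$, all at least $|\mathcal D|+2$.

For a nonempty word $v$ with alphabet $B$, repeatedly remove the shortest prefix with alphabet $B$. This is Hébrard's arch factorization. It yields $n\ge1$ *arches* and a remainder $v'$ with a smaller alphabet. Define the *stack* of $v$ by
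$$\operatorname{st}(v)=\begin{cases}(B,\infty)&\text{if } n\ge k_{|B|},\\ (B,n)\operatorname{st}(v')&\text{otherwise.}\end{cases}$$
The empty word has the empty stack. Alphabets strictly decrease along a stack, so there are finitely many stacks. An entry $(B,\infty)$ is called *saturated*.

Appending an edge $e$ updates the stack as follows. Let $(B,n)$ be the last entry with $e\in B$. Let $B'$ be the alphabet of the first entry not containing $e$, or $\emptyset$ if there is none.

- If $n=\infty$, nothing changes.
- Otherwise, all entries not containing $e$ are deleted. If $B'\cup\{e\}=B$, then $n$ is incremented, becoming $\infty$ at its threshold. If not, or if there is no entry $(B,n)$, a new entry $(B'\cup\{e\},1)$ is created.

Each change increases the sequence of pairs $(|B|,n)$ lexicographically. So the stack changes a bounded number of times on any input. We also record:

> $(\dagger)$ Between the creation or an increment of an entry and its next increment, every edge of its alphabet is read.

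Define a *modified run* $(\tilde h(u),\tilde x(u))$ as follows. Apply each letter normally. If the new stack ends in $(B,\infty)$, then apply Lemma 6 to the loops in $B$ at the current vertex.

By Lemma 9, the modified configuration lies in $Z_{\iota u}$. Its value $\tilde f_k$ therefore lies in $[0,1]$ and separates $L$ with the same $\lambda,\delta$.

Put
$$\Theta(u)=(\gamma(u),\operatorname{st}(u),\tilde x(u)).$$
Both $\Theta(ua)$ and the nonnegative increment $\tilde h(ua)-\tilde h(u)$ depend only on $\Theta(u)$ and $a$. A stretch with unchanged stack acts on $\tilde x$ by one of the finitely many operators $J_B^{g,g'}$. Hence **$\Theta$ has finite range**.

Call a stack *critical for $C$* if it has an entry $(B,k_{|B|}-1)$ with $B$ and $C$ incomparable under inclusion. Let $p=1+\max_s k_s$.

**Lemma 11.** *Let $uy$ be a path, with $y$ $p$-rich over $C$.*

*(a) $\operatorname{st}(uy)$ depends only on $\operatorname{st}(u)$ and $C$.*

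*(b) If $\operatorname{st}(u)$ is not critical for $C$, then $\Theta(uy)$ depends only on $\Theta(u)$, $C$ and the endpoint of $y$.*

*Proof.* Let $(B,n)$ be the last entry with $B\supsetneq C$, if there is one. Earlier entries do not change during $y$. Let $B'$ be the first alphabet in the stack that does not strictly contain $C$, or $\emptyset$ if there is none. There are three cases.

1. If $n=\infty$, the stack does not change.
2. If $B'\cup C=B$, then $n$ is incremented within the first factor of $y$. Unless this saturates the entry, it ends up followed by $(C,\infty)$.
3. Otherwise, the part of the stack starting at $B'$ becomes $(C,\infty)$ if $B'\subseteq C$, and $(B'\cup C,1)(C,\infty)$ if not.

This proves (a).

For (b), suppose first that the final stack ends in $(B,\infty)$. All projections applied during $y$ have alphabets contained in $B$. Lemma 10 gives $\tilde x(uy)=J_B\tilde x(u)$, with the endpoints of $y$ understood.

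Otherwise, the last projection is $P_C$. Consider a projection applied during $y$ with alphabet $B''\not\subseteq C$. By $(\dagger)$, its entry was already in $\operatorname{st}(u)$, with count $\infty$ or $k_{|B''|}-1$. Entries strictly containing $C$ remain unsaturated in this case, so $B''$ and $C$ are incomparable. Since the stack is not critical, the count was $\infty$.

Thus $\tilde x(u)\in H_{B'',\gamma(u)}$. The entry survives only while edges of $B''$ are read, so its projections act trivially by Lemma 10. After omitting them, the same lemma gives $\tilde x(uy)=J_C\tilde x(u)$. ∎

Call $w$ *good* if it has no prefix $uy$ such that $\operatorname{st}(u)$ is critical for $\operatorname{alph}(y)$. Prefixes of good words are good.

**Lemma 12.** *For every $\varepsilon>0$, there is a finitely supported distribution on $k$ under which each word is good with probability at least $1-\varepsilon$.*

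*Proof.* Choose the $k_s$ independently and uniformly from intervals, which we specify in decreasing order of $s$.

Consider the part of the stack with alphabets larger than $s$. It depends only on the input and on $k_{s+1},\dots,k_{|E|}$. It increases lexicographically, so it changes at most $M_s$ times, where $M_s\ge1$ depends only on the intervals already chosen. Give $k_s$ an interval containing at least $2|E|M_s/\varepsilon$ integers.

An entry with alphabet size $s$ is deleted only at one of these changes. Its untruncated count just before deletion is the number of arches in the factor read since the previous change. So, given $w$ and the higher thresholds, these counts lie in a set of at most $M_s$ numbers that is independent of $k_s$.

Suppose an entry of size $s$ makes $\operatorname{st}(u)$ critical for $\operatorname{alph}(y)$. It is deleted during $y$, with untruncated count $k_s-1$ or $k_s$ by $(\dagger)$. This has probability at most $\varepsilon/|E|$. Sum over $s$. ∎

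### 4.3 A block group tracks the good words

Write $u\sim_Kv$ if $u$ and $v$ have the same scattered subwords of length at most $K$. This is Simon's congruence, and it has finite index.

A *pattern* is a finite sequence of *atoms*, each a letter or a nonempty set of letters. It is *reduced* if no set atom contains all the letters of an adjacent atom. A *$j$-factorization* along a pattern is a factorization $v=v_1\cdots v_r$ in which $v_i$ equals the $i$th atom if that is a letter, and is $j$-rich over it otherwise.

The next lemma is a variant of the common-pattern lemmas for piecewise testable languages; compare [RZ].

**Lemma 13.** *For every $j$ there is $K$ such that, in each $\sim_K$-class of $E^*$, all words have $j$-factorizations along one reduced pattern.*

*Proof.* Suppose each $K$ has an offending class, and choose $w_K$ in it. Pass to a subsequence along which every word is a subword of almost all, or almost none, of the $w_K$. Let $I$ be the set of words of the first kind.

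The set $I$ is nonempty and downward closed. It is also directed: a word containing $x$ and $y$ has a subword of length at most $|x|+|y|$ containing both, and there are finitely many candidates.

Every such set is a finite product of sets $\{\epsilon,e\}$ and $C^*$ (Jullien's theorem; see [ACBJ]). Deleting redundant factors gives a reduced pattern, of length $r$. By Higman's lemma, $I$ is defined by finitely many forbidden subwords.

Let $t=t_1\cdots t_r\in I$, where $t_i$ is the $i$th atom if that is a letter. Otherwise let $t_i=c_i^{rj}$, where $c_i$ lists the atom's letters. For large $K$ in the subsequence, every $v\sim_Kw_K$ belongs to $I$ and contains $t$.

Factor $v=v_1\cdots v_r$ according to the product, and fix an embedding of $t$. For each $i$, some piece $v_{\pi(i)}$ contains the image of the letter $t_i$, or of $j$ consecutive copies of $c_i$. The map $\pi$ is nondecreasing.

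If $i$ is the largest index with $\pi(i)>i$, then $\pi(i)=\pi(i+1)=i+1$. Atom $i+1$ is then a set containing the letters of atom $i$, contrary to reducedness. Symmetrically, $\pi(i)<i$ is impossible. So $\pi$ is the identity. We have found a $j$-factorization of every word in the offending class, a contradiction. ∎

Apply Lemma 13 with $j=p+1$, enlarging $K$ so that $K\ge p|E|$. Fix a pattern for each class, and let $r\ge1$ bound their lengths. Define
$$\chi(v)=\begin{cases}\Theta(v)&\text{if $v$ is $\sim_K$-equivalent to a good word},\\ \bot&\text{otherwise.}\end{cases}$$
A finite automaton computes $\chi$.

**Lemma 14.** *Let $v=xyz$ and $v'=xy'z$ be paths from $1$. Suppose $y,y'$ are loops, both $\max(2r,K)$-rich over the same set $C$. Then $\chi(v)=\chi(v')$.*

*Proof.* Both $y$ and $y'$ contain every word over $C$ of length at most $K$. Hence $y\sim_Ky'$ and $v\sim_Kv'$. We may assume that the class of $v$ contains a good word $u$.

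Take a $(p+1)$-factorization of $v$ along the pattern of this class. Two consecutive factors of $y$ with alphabet $C$ lie in one piece $v_i$. So atom $i$ is a set $C_i\supseteq C$.

Each adjacent atom has a letter outside $C_i$. Thus $y$ cannot cover an adjacent letter piece, or a whole one of the $p+1$ factors of an adjacent rich piece. Moving the two boundaries of $v_i$ therefore gives a $p$-factorization with $y$ inside $v_i$.

Replacing $y$ by $y'$ gives a piece $v_i'\sim_Kv_i$ with the same endpoints. It is still $p$-rich over $C_i$, since this is witnessed by a subword of length $p|C_i|\le K$.

By Lemma 11(a), the stack before piece $i$ is the same as in the factorization of $u$. Since $u$ is good, it is not critical for $C_i$. By Lemma 11(b), the values of $\Theta$ for $v$ and $v'$ agree after piece $i$. Their remaining suffixes are identical. ∎

*Proof of Proposition 8.* Let $\varphi:\Sigma^*\to M$ be the syntactic morphism of $\chi$. It identifies words that give equal values of $\chi$ in every two-sided context, and $M$ is finite.

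Take $\alpha,\beta\in\Sigma^*$, not both empty, and let $n$ be large and sufficiently divisible. From any vertex, $(\alpha^n\beta^n)^n$ and $(\beta^n\alpha^n)^n$ trace $n$-rich loops over the same edge set. By Lemma 14, they have the same image in $M$. So $M$ is a block group.

When $\chi(u)\ne\bot$, put
$$c(\varphi(u),a)=\tilde h(ua)-\tilde h(u),\qquad d(\varphi(u))=h_0+r_\dashv(\tilde x(u)).$$
Otherwise put both equal to zero. The resulting sum $F_k$ satisfies
$$0\le F_k\le\tilde f_k\le1,$$
and equals $\tilde f_k$ on good words. Its weights are nonnegative and their total is bounded, so they vanish on cycles. Thus $F_k$ is a block-group sum.

Block groups are closed under finite products and submonoids. Hence the finite average $F=\mathbb E_kF_k$ is also a block-group sum. Using Lemma 12 with $\varepsilon=\delta/2$ gives $F\ge\lambda+\delta/2$ on $L$ and $F\le\lambda-\delta$ off $L$. ∎

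## 5. From block groups to one-way automata

**Proposition 15.** *If $F$ is a block-group sum, then $\{F>0\}$ is recognized with bounded error by a one-way Kondacs–Watrous automaton. It is also recognized by a decide-and-halt probabilistic reversible automaton, that is, one with doubly stochastic transitions.*

*Proof.* **Reduction to indicators.** We use the theorem $\mathbf{BG}=\mathbf J*\mathbf G$ [Pin], together with the wreath product principle, in the following form. For every morphism $\varphi$ to a block group, there are a morphism $\gamma$ to a finite group and $K\ge1$ such that $\varphi(u)$ is determined by $\gamma(u)$ and $\operatorname{Sub}(u)$. Here $\operatorname{Sub}(u)$ is the set of subwords of length at most $K$ of the Cayley path of $u$.

A step that does not enlarge $\operatorname{Sub}$ has weight zero. To see this, suppose $ue\sim_Ku$, and write $u=u'ev$ at the last occurrence of $e$. If $x$ is a subword of $u$ with $|x|<K$, then so is $xe$. Hence $x$ is a subword of $u'$. It follows that $ub\sim_Ku$ for every edge $b$ of $ev$. Since $ev$ is a loop, $\varphi(uev)=\varphi(u)$, so the step lies on a cycle.

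Every other step is the first completion of some subword $t$. Let $w_t$ be the longest prefix of $w$ not containing $t$. By inclusion–exclusion, $F$ is a linear combination of indicators of two kinds of events, with $\mathcal T$ a finite set of words:

- (i) $w$ contains $t$, and $w_t$ contains every word of $\mathcal T$.
- (ii) $\gamma(w)=g$, and $w$ contains every word of $\mathcal T$.

**Subword detectors.** We use geometrically growing levels, as in [GKK]. The detector for $e_1\cdots e_n$ has $N^j$ states at level $j$, for $0\le j\le n$. It starts at level $0$.

Operation $O_j$ replaces a state at level $j-1$ or $j$ by a uniformly random state of those two levels. On edge $e$, apply the operations $O_j$ with $e_j=e$, in decreasing order of $j$. This is doubly stochastic. The top level cannot be reached before $e_1\cdots e_n$ has appeared.

The probability of an individual state depends only on its level and is nonincreasing in the level, since each $O_j$ preserves this property. Consequently, no operation decreases $\Pr[\text{level}\ge i]$ for any $i$. Just after $O_j$,
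$$\Pr[\text{level}\ge j]\ge\theta\Pr[\text{level}\ge j-1],\qquad \theta=\frac N{N+1}.$$
So once the subword has appeared, the top level always has probability at least $\theta^n$.

**Machines for the indicators.** For (i), write $t=t'e$. Track $\gamma$, and run independent detectors for $t'$ and for the words of $\mathcal T$. Let $\ell$ be the total length of these words.

On edge $e$, before updating, halt if the $t'$-detector is at its top level. In that case, accept exactly when all detectors are at their top levels. Reject at $\dashv$. Halting can be implemented by swapping states with halting copies, so the transitions remain doubly stochastic.

Let $p_i$ be the probability of accepting at step $i$. If $t$ never appears, all $p_i$ vanish. Otherwise, nothing halts before its first completion. At that step:

- if (i) holds, the machine accepts with probability at least $\theta^\ell$;
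- if (i) fails, it rejects with probability at least $\theta^\ell$.

Thus both $\sum_ip_i$ and $\sum_ip_i^2$ tend to the indicator of (i) as $N\to\infty$, uniformly in $w$. For (ii), halt only at $\dashv$, testing $\gamma$ and the detectors. The same conclusion holds.

For the quantum machine, take the block of each transition matrix leading from non-halting states to non-halting or accepting states. It is a contraction. Complete it to an isometry using rejecting states, and then to a unitary.

Its amplitudes equal the previous probabilities. At step $i$, the total $p_i$ is spread uniformly over $N^\ell$ accepting states. So its acceptance probability is $N^{-\ell}\sum_ip_i^2$.

**Combining the machines.** Both models allow convex combinations, prepared at $\vdash$. All our machines halt, so exchanging acceptance and rejection handles negative coefficients. We obtain an acceptance probability that is an increasing affine function of an arbitrarily good uniform approximation to $F$.

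Since $F$ has finite range, this separates $\{F>0\}$. Mixing with a constant machine moves the cutpoint to $1/2$. ∎

*Proof of Theorem 2.* Lemma 5 and Proposition 8 give (1)⇒(2), after subtracting $\lambda$. Proposition 15 gives (2)⇒(3). One-way automata recognize only regular languages [KW], so (3)⇒(1).

Measure-many bistochastic automata also recognize only regular languages [L+], so Proposition 8 applies to them. They include the other one-way models listed, and Nayak's model includes that of Kondacs and Watrous [GKK]. Proposition 15 completes the equivalences. ∎

A one-way machine can finish by entering stationary halting copies of its states at $\dashv$. It is then a 1.5QFA under either tape convention.

## 6. The circular tape

We now finish the proof of Theorem 1. This section uses only Section 2 and (6). Let $\Sigma=\{a,b\}$, and put
$$C=T_\vdash T_\dashv,\qquad L_w=CT_w,\qquad H_w=\sum_iT_{w_1\cdots w_{i-1}}^*A_{w_i}^*A_{w_i}T_{w_1\cdots w_{i-1}}.$$
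The matrix $I-L_w$ is invertible at all but finitely many points of the circle. By (3) and (4), $f(w)=\int p_w$, where
$$p_w=|a_0+A_\vdash T_\dashv T_w\xi|^2+|A_\dashv T_w\xi|^2+\langle H_w\xi,\xi\rangle,\qquad \xi=(I-L_w)^{-1}s. \tag{7}$$

We will show that, at almost every frequency $z$, a long random input forgets its last letter. The difficulty is to exclude acceptance probability concentrated in narrow peaks of $p_w$.

### Step 1. Mass on short arcs

For a contraction $L$ with $I-L$ invertible, put
$$q(L)=\operatorname{tr}\big[(I-L^*)^{-1}(I-L^*L)(I-L)^{-1}\big]=\operatorname{Re}\operatorname{tr}\big[(I+L)(I-L)^{-1}\big].$$
Telescoping (2) gives
$$p_w\le2|a_0|^2+2(|\xi|^2-|L_w\xi|^2)=O(1+q(L_w)).$$

The function $q(L_w(z))$ is nonnegative and harmonic in the disc, so it dominates the Poisson integral of its boundary values. If $|w|\ge n$, then $\|L_w(z)\|\le|z|^n$. Hence $q(L_w(z))=O(1)$ at radius $1-1/n$.

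The Poisson kernel at this radius is at least a constant times $n$ on an arc of length $1/n$. Therefore every arc $J$ satisfies
$$\int_Jp_w=O(|J|+1/n). \tag{8}$$

### Step 2. The lossless group

Write $z=(1+it)/(1-it)$. Let $\mathbb K$ be the countable field generated by the real and imaginary parts of the transition amplitudes. Call $z$ *generic* if $t$ is transcendental over $\mathbb K$. Almost every $z$ is generic.

We use smooth semialgebraic stratification and the following standard facts [D, YC].

- **(S1)** A set of parameters that is semialgebraic over $\mathbb K$ contains a neighbourhood of each of its generic points.
- **(S2)** For a one-parameter family that is semialgebraic over $\mathbb K$, closure commutes with taking the fibre at a generic parameter.
- **(S3)** A bounded semialgebraic set of dimension $m$ can be covered by $O(\delta^{-m})$ balls of radius $\delta$.

We also use that compact matrix groups are nonsingular real algebraic sets. This fact was applied to quantum automata in [DJK].

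For generic $z$, let
$$W=\bigcap_w\ker(I-T_w^*T_w).$$
Each $T_w$ maps $W$ isometrically onto itself. By (6), it also preserves $W^\perp$.

Computing the kernel over $\mathbb K(i)(t)$ shows that the orthogonal projection $\Lambda$ onto $W$ is rational in $t$. Being bounded, it extends to all real $t$. Write
$$T_w=U_w+D_w,\qquad U_w=T_w\Lambda,\qquad D_w=T_w(I-\Lambda).$$

Fix a generic $z$. Choose a word $u$ minimizing the dimension of $V=\ker(I-T_u^*T_u)$. Extending $u$ cannot shrink this kernel, so $T_uV\subseteq W\subseteq V$. Hence $V=W$, and
$$\|D_u\|<1\quad\text{on a closed arc around }z. \tag{9}$$

The closure $\mathcal G_z$ of $\{U_w(z)\}$ is a compact group of unitaries of $W$. Let $d$ be its dimension.

Take generators over $\mathbb K(t)$ of the ideal of polynomials, in real matrix coordinates, that vanish on all $U_w$. Clear denominators. Let $\mathcal X$ be the set of their common zeros $(z,U)$ with $U=\Lambda U\Lambda$ and $\|U\|\le1$.

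Then $\mathcal X$ contains every curve $z\mapsto(z,U_w(z))$. At generic $z$, evaluation embeds $\mathbb K(t)$ in $\mathbb R$. So the fibre $\mathcal X_z$ is $\mathcal G_z$, and our polynomials generate its real vanishing ideal.

**Claim.** *There is a Hermitian $\Omega$, zero on $W^\perp$ and at least $I$ on $W$, such that $\mathcal G_ze^{i\tau\Omega}=\mathcal G_z$ for all real $\tau$.*

Write $z=e^{i\vartheta}$. By the product rule, $\|\partial_\vartheta U_w\|=O(|w|+1)$, locally uniformly in $z$. Along a subsequence, let
$$U_{a^n}\to U_\infty,\qquad n^{-1}\partial_\vartheta U_{a^n}\to V_\infty.$$
Differentiate the defining equations along the curves $U_{a^n}$, divide by $n$, and pass to the limit. This shows that $V_\infty$ is tangent to $\mathcal G_z$ at $U_\infty$. Thus $V_\infty=iU_\infty\Omega$, with $i\Omega$ in the Lie algebra.

For a unit vector $\kappa\in W$, we have $|T_{a^n}(\rho z)\kappa|\le\rho^n$ for $0\le\rho\le1$, with equality at $\rho=1$. Therefore
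$$\operatorname{Im}\langle\partial_\vartheta T_{a^n}\kappa,T_{a^n}\kappa\rangle=\tfrac12\partial_\rho|T_{a^n}(\rho z)\kappa|^2\Big|_{\rho=1}\ge n.$$
Dividing by $n$ gives $\langle\Omega\kappa,\kappa\rangle\ge1$, proving the claim.

### Step 3. Peaks have codimension two

Call $(z,U,D)$ *admissible* if $(z,U)\in\mathcal X$, the matrix $D$ is a contraction with $D\Lambda=\Lambda D=0$, and $I-C(U+D)$ is invertible.

Let $\mathcal B$ be the set of $(z,U)$ such that $q(C(U'+D))$ is unbounded on admissible triples $(z',U',D)$ approaching $(z,U,0)$. This set is closed and semialgebraic over $\mathbb K$. Apply (S2) to the graph of $1/(1+q)$. It shows that, at generic $z$, membership can be tested with $z'=z$.

We prove that, for generic $z$,
$$\dim\mathcal B_z\le d-2, \tag{10}$$
where negative dimension means empty. Clearly $\mathcal B_z$ is contained in
$$\mathcal N=\{U\in\mathcal G_z:\det(I-CU)=0\}.$$
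If $\mathcal N$ is empty, as it is when $W=0$, there is nothing to prove.

Put $\mathcal K(U)=\ker(I-CU)$. Comparing norms shows that every $\kappa\in\mathcal K(U)$ lies in $W$ and satisfies $(I-C^*C)U\kappa=0$. In particular, $\kappa$ remains fixed by $C(U+D)$.

Fix $U_*\in\mathcal N$. Consider pairs $(U_0,D)$ near $(U_*,0)$, with $U_0\in\mathcal G_z$ and $\dim\mathcal K(U_0)=\dim\mathcal K(U_*)$. Put $L_0=C(U_0+D)$. By semicontinuity of rank, the kernel of $I-L_0$ is exactly $\mathcal K(U_0)$, and its nonzero singular values are uniformly bounded below.

Let
$$L=L_0e^{i\tau\Omega}=C(U_0e^{i\tau\Omega}+D).$$
Write an arbitrary vector as $x=\kappa+\eta$, with $\kappa\in\mathcal K(U_0)$ and $\eta\perp\mathcal K(U_0)$. Put $y=(I-L)x$. Since $L_0^*\kappa=\kappa$,
$$|\eta|=O(|y|+|\tau||x|),\qquad \langle y,\kappa\rangle=\langle(I-e^{i\tau\Omega})x,\kappa\rangle.$$
As $\Omega\ge I$ on $W$, the second relation gives
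$$|\tau||\kappa|\le|y|+O(|\tau||\eta|+\tau^2|x|).$$
For small $\tau$, it follows that
$$|\tau||x|=O(|y|),\qquad|\eta|=O(|y|). \tag{11}$$
Also,
$$|\kappa|^2-|L\kappa|^2=\big|(I-C^*C)^{1/2}U_0(e^{i\tau\Omega}-I)\kappa\big|^2=O(\tau^2|\kappa|^2).$$
Hence $|x|^2-|Lx|^2=O(|y|^2)$. So for small $\tau\ne0$, the matrix $I-L$ is invertible and $q(L)=O(1)$.

In particular, $\mathcal N$ has empty interior. It therefore has dimension at most $d-1$ and Haar measure zero. Outside a subset of dimension at most $d-2$, it is locally a smooth hypersurface on which $\dim\mathcal K$ is constant.

At such a point $U_*$, the curve $U_*e^{i\tau\Omega}$ is transverse to $\mathcal N$. Otherwise the least singular value of $I-CU_*e^{i\tau\Omega}$ would be $o(|\tau|)$, contradicting (11). So every nearby group element is $U_0e^{i\tau\Omega}$, with $U_0\in\mathcal N$ nearby and $\tau$ small.

Admissibility forces $\tau\ne0$, and then $q=O(1)$. Thus $U_*\notin\mathcal B_z$, which proves (10).

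### Step 4. Each generic frequency forgets the last letter

Choose an infinite uniformly random word. Let $w_n$ be its prefix of independent uniform length in $[n,2n)$. Fix $c\in\{a,b\}$, put $v_n=w_nc$, and fix a generic $z$.

The number of disjoint occurrences in $w_n$ of the word $u$ from (9) tends to infinity in probability. So $D_{w_n}$ and $D_{v_n}$ tend to zero in probability, uniformly on an arc around $z$.

Along the infinite word, $H_w$ increases to a limit $H_\infty\le I$. Since $A_c$ vanishes on $W$, we have $H_{v_n}\to H_\infty$ in probability.

The Kawada–Itô theorem [KI] says that Cesàro means of the convolution powers of a probability measure on a compact group converge to Haar measure on the closed subgroup generated by its support. Thus $U_{v_n}$ tends in law to Haar measure on $\mathcal G_z$, even conditionally on any fixed prefix.

It follows that $(H_{v_n},T_{v_n})$ tends in law to $(H_\infty,U)$, where $U$ is Haar distributed and independent of $H_\infty$. This limit does not depend on $c$. Formula (7) is almost surely continuous at the limit, because $\mathcal N$ is Haar-null. By bounded convergence, for every $M$,
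$$\mathbb E\int\min(p_{w_na},M)-\mathbb E\int\min(p_{w_nb},M)\longrightarrow0. \tag{12}$$

### Step 5. Removing the truncation

Fix a generic point, with group dimension $d$. By (S1), (9) and (10), it lies in the interior of a closed arc $J$ on which:

- $D_{v_n}\to0$ uniformly, in probability;
- every fibre of $\mathcal B$ has dimension at most $d-2$;
- a fixed coordinate projection of every $\mathcal X_z$ contains a fixed $d$-dimensional cube.

The last property gives at least a constant times $\delta^{-d}$ disjoint $\delta$-balls in each $\mathcal G_z$. By invariance, each such ball has Haar measure $O(\delta^d)$, uniformly for generic $z\in J$.

The part $\mathcal B_J$ of $\mathcal B$ over $J$ has dimension at most $d-1$. By (S3), its closed $O(\delta)$-neighbourhood has measure
$$O(\delta^{-(d-1)}\cdot\delta\cdot\delta^d)=O(\delta^2)$$
with respect to arc length and fibrewise Haar measure.

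Cut $J$ into equal arcs of length comparable to $\delta/n$. Call one *bad* if, above it, the curve $(z,U_{v_n}(z))$ comes within $\delta$ of $\mathcal B_J$. The curve has speed $O(n)$, so it stays within $O(\delta)$ of $\mathcal B_J$ above the whole bad arc.

By Step 4 and the reverse Fatou lemma, the expected total length of the bad arcs is at most $O(\delta^2)+o(1)$. Their expected number is therefore at most $O(\delta n)+o(n)$. By (8), they contribute at most $O(\delta)+o(1)$ to $\mathbb E\int_Jp_{v_n}$.

By compactness and the definition of $\mathcal B$, the density $p_{v_n}$ is bounded almost everywhere on the other arcs whenever $\sup_J\|D_{v_n}\|$ is small enough. The bound and the required smallness depend on $\delta$ but not on $n$. The complementary event contributes $o(1)$, since $\int p_{v_n}\le1$. Letting $\delta\to0$ gives
$$\lim_{M\to\infty}\limsup_{n\to\infty}\mathbb E\int_J(p_{v_n}-M)^+=0. \tag{13}$$

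Finitely many such arcs $J$ cover all but an arbitrarily small measure of the circle. The remainder is a finite union of arcs, to which (8) applies. So (13) holds on the whole circle.

Combining this with (12), we obtain
$$\mathbb Ef(w_na)-\mathbb Ef(w_nb)\longrightarrow0.$$
Hence $f$ does not separate $\{a,b\}^*a$. **This completes the proof of Theorem 1.** ∎

## 7. Proof of Corollary 3

The languages $\{a,b\}^*$, $\{a\}$, $b^*a$ and $\{a,b\}^*c$ are piecewise testable, so one-way automata recognize them by Proposition 15. One-way automata also recognize $a\{a,b\}^*$, by halting at the first letter.

From these languages, concatenation, reversal and the morphism $c\mapsto a$ each produce $\{a,b\}^*a$. Star produces $(b^*a)^*=\{\epsilon\}\cup\{a,b\}^*a$, to which both proofs of Theorem 1 apply unchanged.

By [AKV], there are one-way languages $L_1,L_2$ whose union is not one-way. The union is regular, so by Theorem 2 no single-pass 1.5QFA recognizes it. The one-way class is closed under complement, so their complements give the counterexample for intersection.

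Finally, suppose single-pass machines recognized both $L_1$ and $L_2$ with error $\varepsilon<1/3$. The average of their acceptance probabilities would be at least $(1-\varepsilon)/2>\varepsilon$ on the union, and at most $\varepsilon$ off it. A direct sum of contractive systems computes this average. Propositions 8 and 15 would then make the union one-way, a contradiction. ∎
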